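# Which Preferences Obey the Arrow–Pratt Comparative Statics?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under expected utility, an agent takes more risk when her utility becomes less concave and, under decreasing absolute risk aversion, when she becomes richer. We classify the models of choice under risk and ambiguity that retain these predictions. A model is a continuous, strictly monotone aggregator of utilities, and no differentiability or convexity is assumed. The prediction about concavity holds in all monotone single-crossing problems if and only if the model is rank-dependent (Choquet) utility. On a nonatomic state space, it holds in all portfolio problems if and only if the model is rank-dependent disappointment aversion, a class that joins the theories of Quiggin and Gul. Among models that do not depend on the origin and unit of utility, the prediction about wealth gives the same two classes, once nonlinear investments are allowed in the second.

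## 1. Introduction

Two predictions underlie much of the economics of risk. An agent with a less concave utility function takes more risk (Pratt, 1964). An agent with decreasing absolute risk aversion (DARA) takes more risk as she becomes richer (Arrow, 1965). Both are theorems about expected utility (EU). Applied work often replaces the expectation by something else, such as a rank-dependent average, a minimum over priors, or a disappointment-adjusted mean. It usually goes on reading the curvature of utility as a measure of risk aversion.

Raymond and Song (2026) give conditions under which this reading is justified. They show that log-supermodularity of local utilities, in the sense of Machina (1982), yields monotone comparative statics (MCS), and they verify it for rank-dependent utility (RDU). They close with two limitations. Their conditions are only sufficient. They also require differentiability, which excludes disappointment aversion (Gul, 1991) and cautious expected utility (Cerreia-Vioglio, Dillenberger and Ortoleva, 2015). This leaves open the question of which models obey the two predictions.

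We answer that question for agents who evaluate an uncertain wealth $z$ by $I(u(z))$. Here $u$ is a utility function and $I$ is an arbitrary continuous, strictly monotone aggregator. There are three main results.

First, less concavity raises the action in every monotone single-crossing problem if and only if $I$ is a Choquet integral. Under risk, this means RDU. The comparative static is therefore equivalent to comonotonic independence.

Second, the problem with one safe and one risky asset admits a larger class, which we identify exactly. Pratt's theorem holds there if and only if $I$ balances a rank-dependent measure of elation against a rank-dependent measure of disappointment, with each event weighing at least as much when it disappoints. RDU is the only differentiable member of this class. Gul's model is the only member that satisfies betweenness or is a cautious expected utility. So Gul's model obeys the classical portfolio comparative statics, although it violates their extension to general single-crossing problems.

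Third, the failures can be found without varying the utility function. Consider an agent with finitely many priors, or with Gul's preferences, and any one smooth utility whose absolute risk aversion is not constant. Unless her aggregator is a Choquet integral, there is a monotone problem in which more wealth makes her take less risk.

The three results have a common source. Comparative statics require decision weights to move toward good states as utility becomes less concave. When the origin and unit of utility are irrelevant, Euler's identity prevents the weights from moving in a way that raises the value of the current act. So the weights cannot move at all. A safe option leaves one exception: the weight of an outcome may jump as the certainty equivalent passes it. That jump is disappointment aversion.

Section 2 discusses earlier work, Section 3 sets out the framework, and Section 4 gives two examples. Section 5 states the problem and Section 6 solves it. Section 7 contains applications and Section 8 concludes. Proofs are in Sections 9 and 10.

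## 2. Literature Review

For EU, the extension of Pratt's theorem to single-crossing problems goes back to Diamond and Stiglitz (1974). Milgrom and Shannon (1994) and Athey (2002) provide the general theory. Machina (1982, 1989), Schlee (1994) and Raymond and Song (2026) study which results survive for smooth non-EU preferences.

That RDU retains the Arrow–Pratt results is known from Chew, Karni and Safra (1987) and the correspondence principle of Quiggin (1991). The sufficiency half of our first theorem is that observation, and the converse is our contribution. Ormiston and Schlee (1999) use comparative statics to distinguish between specified models. Cherbonnier and Gollier (2015) show that DARA need not make the demand for an ambiguous asset rise with wealth, and they give sufficient conditions on the priors.

The closest work is Whitmeyer (2026), who also derives representations from comparative statics. He shows that monotone responses to likelihood-ratio shifts in all single-crossing problems force EU. He also shows that monotone responses to all payoff changes with statewise increasing differences, under a common ranking of states, force Yaari's dual theory. In the latter result the parameter may change payoffs state by state, for instance by adding any comonotonic act to all alternatives. Our parameter is only the curvature of utility or the level of wealth. We also allow ambiguity, and our second theorem produces a class outside those two representations.

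Functionals of the kind found in our second theorem have appeared before. Mao and Cai (2018) study risk measures that equate distorted gains and losses. Bellini, Mao, Wang and Wu (2024) axiomatize the case of additive weights, which they call duet expectiles. Gul and Pesendorfer study a model with one probability transformation and one disappointment coefficient, and we borrow their name for the class. To our knowledge, none of these models has been derived from comparative statics.

## 3. Framework

### 3.1. Definitions: Risk Preferences

Let $(S,\Sigma,P)$ be a probability space. An **act** is a real random variable with finitely many values. Acts that agree almost surely are identified.

**Definition 1.** An **aggregator** is a real function $I$ on acts such that:

1. $I(c)=c$ for every constant $c$;
2. $I(g)>I(f)$ whenever $g\ge f$ and $g\ne f$;
3. $I(f_k)\to I(f)$ whenever the $f_k$ are uniformly bounded and converge to $f$ in probability.

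A **utility** is a continuous, strictly increasing function $u:\mathbb R\to\mathbb R$. The agent evaluates the wealth $z$ by $I(u(z))$. Every continuous, strictly monotone preference has this form, with $u$ the identity and $I$ the certainty equivalent. A model is the family of preferences obtained by fixing $I$ and varying $u$.

Under **risk**, $I(f)$ depends only on the distribution of $f$. Otherwise $P$ serves only to define null events and continuity.

The aggregator is **invariant** if $I(kf+c)=kI(f)+c$ for all $k>0$ and $c\in\mathbb R$. This says that the origin and unit of utility do not matter. It is the form of the invariant biseparable preferences of Ghirardato, Maccheroni and Marinacci (2004), which include maxmin (Gilboa and Schmeidler, 1989) and $\alpha$-maxmin preferences.

An **ordered partition** is a partition $(E_1,\dots,E_n)$ of $S$ into non-null events. Given one, we identify $y\in\mathbb R^n$ with the act equal to $y_i$ on $E_i$, and write
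$$K=\{y:y_1\le\dots\le y_n\},\qquad K^\circ=\{y:y_1<\dots<y_n\}.$$

An aggregator is a **Choquet integral** if it is linear on $K$ for every ordered partition. Its capacity is $\nu(A)=I(1_A)$ (Schmeidler, 1989). Under risk this is RDU (Quiggin, 1982). In Gul's model with coefficient $\beta\ge0$, the value $c=I(f)$ solves $\mathbb E(f-c)_+=(1+\beta)\,\mathbb E(c-f)_+$. The next class contains both.

**Definition 2.** An aggregator is **rank-dependent disappointment averse (RDDA)** if $c=I(f)$ always solves
$$\int_c^\infty\gamma(f>t)\,dt=\int_{-\infty}^c\lambda(f<t)\,dt. \tag{1}$$
Here $\gamma$ and $\lambda$ are strictly increasing set functions on $\{A:P(A)<1\}$ that vanish on null events. They must satisfy
$$A\mapsto\lambda(A)+\gamma(A^c)\ \text{ is nondecreasing on }\{A:0<P(A)<1\}. \tag{2}$$

For a Choquet integral, $\gamma=\nu$ and the function in (2) is constant. For Gul's model, $\gamma=P$ and $\lambda=(1+\beta)P$.

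On an ordered partition with $n\ge2$, let $A_i=E_1\cup\dots\cup E_i$ and $A_0=\emptyset$. Set $a_i=\lambda(A_i)-\lambda(A_{i-1})$ for $i<n$ and $b_i=\gamma(A_{i-1}^c)-\gamma(A_i^c)$ for $i>1$. Also set $b_1=a_1$ and $a_n=b_n$. Then (1) and (2) say that, for $y\in K$ and $c=I(y)$,
$$\sum_i b_i(y_i-c)_+=\sum_i a_i(c-y_i)_+,\qquad a_i\ge b_i>0. \tag{3}$$
Thus the event $E_i$ has weight $a_i$ when it disappoints and the weakly smaller weight $b_i$ when it elates.

### 3.2. Definitions: Comparative Statics

A utility $\hat u$ is **less risk averse** than $u$ if $\hat u=\phi\circ u$ with $\phi$ convex. A utility $u$ is **DARA** if $u(\cdot+\delta)$ is less risk averse than $u$ for every $\delta>0$.

For $f,g\in K$, we call $g$ a **spread** of $f$ if, for some $m\in\{0,\dots,n\}$, we have $g_i\le f_i$ for $i\le m$ and $g_i\ge f_i$ for $i>m$. It is a spread **about** $o\in\mathbb R$ if also $f_i\le o$ for $i\le m$ and $f_i\ge o$ for $i>m$. Every spread is a spread about some $o$.

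Sets of actions are compared in the strong set order: $X\le\hat X$ if, whenever $x\in X$, $\hat x\in\hat X$ and $x>\hat x$, both points belong to both sets.

## 4. Motivating Examples

### 4.1. Disappointment Aversion

Take Gul's model with $\beta=1$ and three equally likely states. Let $f=(-1,2,14)$, and let $g=(-1,0,17)$, which is a spread of $f$.

With linear utility, the values of $f$ and $g$ are $16/5$ and $3$. With the concave utility $\min\{z,10z\}$, they are $-1$ and $-3/4$. The agent with the more concave utility chooses the spread. Concavity lowers her certainty equivalent until the middle state stops disappointing her, so she minds a loss in that state less.

### 4.2. Portfolio Choice with Two Priors

A maxmin agent has priors $(5,1,4)/10$ and $(4,5,1)/10$, zero wealth, and utility $u_s(z)=\min\{z,1+s(z-1)\}$. She buys $x\in[0,1]$ units of an asset with excess return $(-1,4,16)$. Her objective is concave in $x$, and for $x\ge1/4$ it equals
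$$\tfrac1{10}\min\{5(1-s)+(68s-5)x,\ \ 6(1-s)+(36s-4)x\}.$$
At $s=1/10$ the unique optimum is $9/22$. At $s=1/12$, where utility is more concave, it is $11/20$. More concavity raises her demand.

## 5. The Monotone Comparative Statics Problem

A **problem** consists of an ordered partition, a compact set $X\subset\mathbb R$ of actions, and a continuous payoff $\kappa:X\to K$. An agent with wealth $w$ chooses from
$$X^*(u,w)=\operatorname*{argmax}_{x\in X}\ I\big(u(w+\kappa(x))\big).$$
We consider three classes of problems.

- In a **monotone problem**, $\kappa(x')$ is a spread of $\kappa(x)$ whenever $x'>x$.
- In an **investment problem**, $\min X=0$, $\kappa(0)=0$, and each $\kappa_i$ is nondecreasing or nonincreasing. Then $\kappa(x')$ is a spread of $\kappa(x)$ about $0$ whenever $x'>x$.
- In a **portfolio problem**, $X=[0,1]$ and $\kappa(x)=xr$ for an excess return $r\in K$.

Each class contains the next.

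**Definition 3.** Fix a class of problems.

- $I$ has the **Pratt property** on the class if $X^*(u,w)\le X^*(\hat u,w)$ in every problem of the class, for every $w$, whenever $\hat u$ is less risk averse than $u$.
- $I$ has the **concave Pratt property** if this holds whenever both utilities are also concave.
- $I$ has the **Arrow property** if, in every problem of the class, $X^*(u,w)$ is nondecreasing in $w$ for every concave DARA utility $u$.

The expectation has all three properties on all three classes. We ask which other aggregators have them.

## 6. Which Models Have Monotone Comparative Statics

### 6.1. Monotone Problems

**Theorem 6.1.** *For any aggregator $I$, the following are equivalent.*

1. *$I$ has the Pratt property on monotone problems.*
2. *$I$ has the concave Pratt property on monotone problems.*
3. *$I$ is invariant and has the Arrow property on monotone problems.*
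4. *$I$ is a Choquet integral.*

The state space may be finite or infinite. Statements (1) and (2) force invariance, because $u$ and $ku+c$ are each less risk averse than the other. The substance of the theorem is the passage from invariance, which is shared by an enormous class of models, to linearity on comonotonic acts.

### 6.2. Investment and Portfolio Problems

In the example of Section 4.1, the two acts cross above the certainty equivalent of the more risk averse agent. This cannot happen at the optimum of an investment problem. There, acts cross at the safe payoff, and the agent can always secure that payoff.

**Theorem 6.2.** *Let $P$ be nonatomic. For any aggregator $I$, the following are equivalent.*

1. *$I$ has the Pratt property on portfolio problems.*
2. *$I$ has the Pratt property on investment problems.*
3. *$I$ has the concave Pratt property on investment problems.*
4. *$I$ is invariant and has the Arrow property on investment problems.*
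5. *$I$ is RDDA.*

*Under risk, $\gamma$ and $\lambda$ can be taken to be functions of $P(A)$.*

Statement (1) mentions neither ranks nor reference points. Yet it implies that the agent behaves as if she had a reference point, that this point is her certainty equivalent, and that she weights shortfalls from it at least as heavily as gains.

Sufficiency follows from a result that holds on any state space and lets the weights change too.

**Proposition 6.3.** *Let $I$ and $\hat I$ satisfy (3) on an ordered partition, with weights $(a,b)$ and $(\hat a,\hat b)$. Suppose that $\hat a_i/a_i$ is nondecreasing in $i$, that $\hat b_i/b_i\ge\hat a_i/a_i$ for all $i$, and that $\hat u$ is less risk averse than $u$. Then in every investment problem on this partition, the optimal set of $(I,u)$ is below that of $(\hat I,\hat u)$. If $a=b$ and $\hat a=\hat b$, the same holds in every monotone problem.*

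### 6.3. A Single Utility Function

The preceding theorems quantify over utilities. The next one concerns a single agent. Call $I$ **piecewise linear** if each $K$ is a finite union of polyhedra on which $I$ is linear. This covers RDDA, as well as maxmin and $\alpha$-maxmin with finitely many priors. An invariant aggregator is maxmin exactly when it is concave.

**Theorem 6.4.** *Let $I$ be invariant, and let $u$ be a fixed utility on an open interval $Z$. Assume one of the following:*

1. *$I$ is piecewise linear, $u$ is $C^3$ with $u'>0$, and $-u''/u'$ is not constant;*
2. *$I$ is concave, $Z=(0,\infty)$, and $u(z)$ is $\log z$ or $z^{1/\rho}$ with $\rho>1$.*

*Suppose that in every monotone problem, $X^*(u,w)$ is nondecreasing over the wealth levels that keep all outcomes in $Z$. Then $I$ is a Choquet integral.*

When $u$ is DARA, the converse follows from the proof of Proposition 6.3.

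## 7. Applications

### 7.1. Portfolio Choice under Disappointment Aversion

Gul's model is widely used in portfolio choice (see Ang, Bekaert and Liu, 2005), but it lies outside the differentiable theory. Let $p_i$ be the probability of $E_i$. Proposition 6.3, with $a=p$ and $b=p/(1+\beta)$, gives the following.

**Corollary 7.1.** *In Gul's model with $\beta\ge0$, optimal investment in any investment problem rises when:*

1. *$u$ becomes less risk averse;*
2. *wealth rises, if $u$ is DARA;*
3. *$\beta$ falls;*
4. *$p$ rises in the likelihood ratio order.*

Utility need not be concave or smooth, and the objective need not be quasiconcave. Part (4) extends the EU result of Landsberger and Meilijson (1990). By Theorem 6.4, however, an agent with $\beta>0$ and power utility other than linear takes less risk at higher wealth in some monotone problem, provided $S$ can be split into three non-null events.

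### 7.2. Smooth, Betweenness and Cautious Models

Under risk, a cautious EU aggregator has the form $I(f)=\inf_{v\in\mathcal V}v^{-1}(\mathbb E\,v(f))$ for a set $\mathcal V$ of utilities. Betweenness (Dekel, 1986) requires that a proper mixture of two lotteries be ranked strictly between them, or be indifferent to both if they are indifferent.

**Corollary 7.2.** *Let $P$ be nonatomic.*

1. *An aggregator that is differentiable on every $K^\circ$ has the Pratt property on portfolio problems if and only if it is a Choquet integral.*
2. *Under risk, a betweenness or cautious EU aggregator has the Pratt property on portfolio problems if and only if it is Gul's, with $\beta\ge0$. It has the property on monotone problems if and only if it is the expectation.*

Part (1) shows that RDU, the leading example of Raymond and Song (2026), is the only smooth model of risk in which Pratt's portfolio theorem holds for all utilities. Part (2) settles the two families that they leave aside.

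## 8. Conclusion

The Arrow–Pratt comparative statics are themselves weak forms of independence. The table summarizes which form corresponds to which prediction.

| Theorem | Problems | What varies | Assumed of $I$ | Conclusion |
|---|---|---|---|---|
| 6.1 | monotone | curvature | nothing further | Choquet |
| 6.1 | monotone | wealth, all concave DARA $u$ | invariant | Choquet |
| 6.2 | portfolio or investment | curvature | nothing further | RDDA |
| 6.2 | investment | wealth, all concave DARA $u$ | invariant | RDDA |
| 6.4 | monotone | wealth, one $u$ | invariant, and piecewise linear or concave | Choquet |

Three limits should be kept in mind. First, necessity in the linear portfolio problem uses utilities that are not concave. With concave utilities alone, we obtain the classification from nonlinear investment problems, and we do not claim it for linear ones. Second, necessity in Theorem 6.2 uses nonatomicity. Third, an aggregator that is not invariant fails the Pratt property because rescaling $u$ changes behavior. Particular preferences in such a model may still have monotone comparative statics, and the conditions of Raymond and Song (2026) remain the tool for checking this.

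## 9. Appendix: Preliminary Lemmas

Let $\Phi$ be the set of convex, strictly increasing functions $\mathbb R\to\mathbb R$ with finitely many affine pieces. Functions act on vectors coordinatewise, and $e_k$ is the $k$th unit vector. Ordered partitions have $n\ge2$.

We call $g$ an **$(i,j)$-spread** of $f$ if $f,g\in K^\circ$ and $g=f-\xi e_i+\zeta e_j$, where $i<j$ and $\xi,\zeta>0$. Consider the implication
$$I(g)\ge I(f)\quad\Longrightarrow\quad I(\phi(g))\ge I(\phi(f)). \tag{4}$$
We use two conditions.

- **(M)** $I$ is invariant, and (4) holds for all $\phi\in\Phi$ and all $(i,j)$-spreads, on every ordered partition.
- **(R)** The same holds, restricted to $(i,j)$-spreads with $f_i<I(f)$.

**Lemma 9.1.** *Each of statements (1)–(3) of Theorem 6.1 implies (M). Each of statements (1)–(4) of Theorem 6.2 implies (R).*

*Proof.* Call $(o,f,g)$ a *test* if $g$ is an $(i,j)$-spread of $f$, $f_i<o<f_{i+1}$, and $I(g)>\max\{o,I(f)\}$. A function $\phi$ *passes* the test if $I(\phi(g))\ge\max\{\phi(o),I(\phi(f))\}$.

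*Step 1: The concave Pratt property on investment problems implies that every $\phi\in\Phi$ passes every test.* Take $u=\phi^{-1}$, which is concave, and let $\hat u$ be the identity. Let $X=\{0,1,2\}$, with final wealths $\phi(o)$, $\phi(f)$ and $\phi(g)$. This is an investment problem with $w=\phi(o)$. Action 2 is the unique optimum for $u$, so it is optimal for $\hat u$.

*Step 2: The Pratt property on portfolio problems implies the same.* Let $w=0$ and $\eta=4^{-n}$. Set $r_k=-(\eta/2)^k$ for $k\le i$ and $r_k=4^k$ for $k>i$. Define
$$J_k=\{xr_k:\eta\le x\le1\}\quad(k\le i),\qquad J_k=\{xr_k:\tfrac12\le x\le1\}\quad(k>i).$$
The intervals $J_1,\dots,J_i,[0,1],J_{i+1},\dots,J_n$ are disjoint and in increasing order. Let $u_0=o$ on $[0,1]$ and $u_0=f_k$ on $J_k$, with two exceptions:

- $u_0(xr_i)$ falls linearly from $f_i$ to $g_i$ for $x\in[\frac12,\frac34]$, and equals $g_i$ for $x\in[\frac34,1]$;
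- $u_0(xr_j)$ rises linearly from $f_j$ to $g_j$ for $x\in[\frac34,1]$.

Interpolate linearly between the intervals and extend by constants. Then $u_0$ is continuous and nondecreasing. The vector $u_0(xr)$ is at most $o$ for $x\le\eta$, and at most $f$ for $\eta\le x\le\frac34$. For $\frac34\le x<1$ it is at most $g$ and differs from $g$. At $x=0,\frac12,1$ it equals $o,f,g$ respectively. So $x=1$ is the unique maximizer of $I(u_0(xr))$.

If $\phi$ fails the test, $x=1$ does not maximize $I(\phi(u_0(xr)))$. Now replace $u_0$ by the utility $u_\varepsilon(z)=u_0(z)+\varepsilon z$. Both objectives converge uniformly on $[0,1]$ as $\varepsilon\to0$. For small $\varepsilon$, every maximizer for $\phi\circ u_\varepsilon$ is therefore strictly below every maximizer for $u_\varepsilon$. This contradicts the Pratt property.

*Step 3: If every $\phi\in\Phi$ passes every test, then (R) holds.* Let $g\in K^\circ$. Take $o\in(g_1,I(g))$ different from all coordinates of $g$, and let $g_i<o<g_{i+1}$. Put $f=g+\xi e_i-\zeta e_n$. Choosing first $\zeta$ and then $\xi$ small makes $(o,f,g)$ a test. Letting $o\uparrow I(g)$ gives $I(\phi(g))\ge\phi(I(g))$. Every nonconstant act lies in some $K^\circ$. Applying this inequality to an increasing affine map and to its inverse therefore gives invariance.

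Next let $g$ be an $(i,j)$-spread of $f$ with $I(g)\ge I(f)>f_i$. Choose $o$ slightly above $f_i$ and raise $g_j$ by a small $\varepsilon>0$. This produces a test, and $\varepsilon\to0$ gives (4).

*Step 4: Invariance and the Arrow property on investment problems imply (R).* First consider a single kink, $\phi(y)=t+\max\{y-t,s(y-t)\}$ with $0<s<1$. For $\alpha>0$ let
$$u_\alpha(z)=\begin{cases}t+z,&z\ge0,\\ t+(1-e^{-\alpha z})/\alpha,&z<0.\end{cases}$$
This utility is concave and onto $\mathbb R$. It is DARA because $\log u_\alpha'$ is convex.

Let $\delta=-(\log s)/\alpha$ and $\phi_\alpha=u_\alpha(u_\alpha^{-1}(\cdot)+\delta)$. Given a test, consider the investment problem with final wealths $u_\alpha^{-1}(o)$, $u_\alpha^{-1}(f)$ and $u_\alpha^{-1}(g)$. Raising wealth by $\delta$ shows that $\phi_\alpha$ passes the test. The function $\phi_\alpha$ has slope $s$ below $t-(1/s-1)/\alpha$ and slope 1 above $t$, and $\phi_\alpha(t)=t+\delta$. So $\phi_\alpha\to\phi$ as $\alpha\to\infty$, and $\phi$ passes. As in Step 3, (4) holds for $\phi$ whenever $f_i<I(f)$.

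Invariance and monotonicity give $I(\phi(f))\ge\phi(I(f))$, since $\phi$ lies above a supporting line at $I(f)$. Hence $\phi(f_i)<I(\phi(f))$, and the argument can be iterated. Every element of $\Phi$ is a composition of single kinks and an increasing affine map, so (R) holds.

*Step 5: Monotone problems.* These include investment problems, so Steps 1 and 3 give invariance under statements (1) and (2) of Theorem 6.1. Repeating Steps 1 and 4 without the safe action gives (4) for all $(i,j)$-spreads. ∎

For the rest of this section $I$ is invariant. It is then 1-Lipschitz in the supremum norm. Let $D$ be the set of $y\in K^\circ$ at which $I$ is differentiable and no coordinate equals $I(y)$.

The set $D$ has full measure in $K^\circ$. This follows from Rademacher's theorem, because $y_1<I(y)$ on $K^\circ$ and, for $k\ge2$, the set $\{y_k=I(y)\}$ meets each line parallel to $e_1$ at most once. For $y\in D$, the gradient $\pi(y)$ is a probability vector. It satisfies Euler's identity
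$$\pi(y)\cdot y=I(y).$$

For $y,y'\in K^\circ$, write $y\preceq y'$ if the ratios $q_k=(y'_{k+1}-y'_k)/(y_{k+1}-y_k)$ are nondecreasing in $k$. We abbreviate $\pi=\pi(y)$ and $\pi'=\pi(y')$.

**Lemma 9.2.** *Let $y\preceq y'$ belong to $D$, and let $i<j$. Assume either (M), or (R) together with $y_i<I(y)$. Then*
$$q_{j-1}\,\pi'_j\,\pi_i\ \ge\ q_i\,\pi'_i\,\pi_j. \tag{5}$$
*Moreover, under (R) all coordinates of $\pi(y)$ are positive for every $y\in D$.*

*Proof.* We may assume $\pi_j>0$. Let $\phi\in\Phi$ be the piecewise linear interpolation with $\phi(y)=y'$. Take $\zeta>\pi_i$, and put $g=y$ and $f=y+\varepsilon(\pi_je_i-\zeta e_j)$. For small $\varepsilon>0$ we have $I(g)>I(f)$, and $f_i<I(f)$ if $y_i<I(y)$. Also,
$$\phi(f)=y'+\varepsilon(q_i\pi_je_i-q_{j-1}\zeta e_j).$$
By (4), $q_{j-1}\zeta\pi'_j\ge q_i\pi_j\pi'_i$. Letting $\zeta\downarrow\pi_i$ proves (5).

Now suppose $\pi_k(y)=0$. By Euler's identity, $\pi(y)$ has positive coordinates on both sides of $I(y)$.

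If $y_k<I(y)$, take $j$ with $y_j>I(y)$ and $\pi_j>0$. Then (5) gives $\pi_k(y')=0$ for all $y'\in D$ with $y'\succeq y$.

If $y_k>I(y)$, take $i$ with $y_i<I(y)$ and $\pi_i>0$. Then (5), applied to the pair $y''\preceq y$, gives $\pi_k(y'')=0$ for all such $y''\in D$ near $y$.

In both cases $\partial_kI=0$ almost everywhere on a nonempty open set. This contradicts strict monotonicity. ∎

The next lemma is the main tool. It says that decision weights cannot move in a way that raises the value of the current act at first order.

**Lemma 9.3.** *Let $N\subset K^\circ$ be open and convex, and let $v\ne0$ and $\delta>0$. Suppose that*
$$(\pi'-\pi)\cdot y\ \ge\ \delta\,\|\pi'-\pi\|_1 \tag{6}$$
*whenever $y,y'\in D\cap N$ and $y'-y$ is a positive multiple of $v$. Then the directional derivative $\partial_vI$ is constant on $N$.*

*Proof.* The claim is local, so assume that $N$ has diameter $\delta'<\delta$ in the supremum norm. For almost every line $L$ parallel to $v$, almost every point of $L\cap N$ lies in $D$. Fix such a line, and let $M$ be the $\ell^1$ diameter of $\pi(L\cap N\cap D)$. For $y,y'\in L\cap N\cap D$, Euler's identity gives
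$$(\pi'-\pi)\cdot y=I(y')-I(y)-\pi'\cdot(y'-y)=\int_0^1\big[\pi(y+t(y'-y))-\pi'\big]\cdot(y'-y)\,dt\le M\delta'.$$
Together with (6), this yields $\delta M\le\delta'M$, so $M=0$.

Thus $\partial_v\nabla I=0$ in the sense of distributions. Equivalently, $\nabla\partial_vI=0$. Since $I$ is continuous, it is affine along every line parallel to $v$ in $N$, with one common slope. ∎

**Lemma 9.4.** *Suppose that, on every ordered partition, $\pi(y')$ first-order stochastically dominates $\pi(y)$ whenever $y,y'\in D$ and $y'-y$ is a positive multiple of $e_1$. Then $I$ is a Choquet integral.*

*Proof.* Let $\Delta_k=\sum_{i\ge k}(\pi'_i-\pi_i)\ge0$. Then
$$(\pi'-\pi)\cdot y=\sum_{k\ge2}\Delta_k(y_k-y_{k-1})\ge\tfrac12\min_{k\ge2}(y_k-y_{k-1})\,\|\pi'-\pi\|_1.$$
By Lemma 9.3, $\partial_1I$ is locally constant, and so equals a constant $\alpha$ on $K^\circ$. Hence on $K$,
$$I(y)=\alpha(y_1-y_2)+I(y_2,y_2,y_3,\dots,y_n).$$
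The last term is the value of $I$ on a partition with $n-1$ cells. It is linear by induction on $n$. ∎

## 10. Appendix: Proofs for Results in the Main Text

**Proof of Proposition 6.3.** Write $\hat u=\phi\circ u$. Let $W_i(t,c)$ equal $a_i$ for $t<c$ and $b_i$ for $t\ge c$, and define $\hat W_i$ in the same way from $(\hat a,\hat b)$. Put
$$\Psi(y,c)=\sum_i\int_c^{y_i}W_i(t,c)\,dt,\qquad\hat\Psi(y,c)=\sum_i\int_c^{y_i}\hat W_i(t,c)\,\phi'(t)\,dt.$$
By (3), $\Psi(y,c)$ has the sign of $I(y)-c$, and $\hat\Psi(y,c)$ has the sign of $\hat I(\phi(y))-\phi(c)$.

Let $g$ be a spread of $f$ about $o$, with cutoff $m$, and let $o\le c\le\hat c$. Let $\sigma>0$ be the right derivative of $\phi$ at $o$, multiplied by $\hat a_m/a_m$ (or by $\hat a_1/a_1$ if $m=0$). We compare the integrands on the two sides of the cutoff.

- For $i\le m$ and $t<o$, we have $\hat W_i(t,\hat c)\phi'(t)=\hat a_i\phi'(t)\le\sigma a_i=\sigma W_i(t,c)$.
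- For $i>m$ and $t>o$, we have $\hat W_i(t,\hat c)\phi'(t)\ge\sigma W_i(t,\hat c)\ge\sigma W_i(t,c)$. The last step uses $a_i\ge b_i$ and $\hat c\ge c$.

Integrating from $f_i$ to $g_i$ and summing gives
$$\hat\Psi(g,\hat c)-\hat\Psi(f,\hat c)\ \ge\ \sigma\,[\Psi(g,c)-\Psi(f,c)]. \tag{7}$$

Suppose $x$ is optimal for $(I,u)$, $\hat x$ is optimal for $(\hat I,\hat u)$, and $x>\hat x$. Put $g=u(w+\kappa(x))$ and $f=u(w+\kappa(\hat x))$. Let $c=I(g)$ and $\hat c=\phi^{-1}(\hat I(\phi(g)))$.

The act $g$ is a spread of the constant $c$ about $c$. So (7), with both thresholds equal to $c$, gives $\hat\Psi(g,c)\ge0$. That is, $\hat c\ge c$. The act $g$ is also a spread of $f$ about $o=u(w)$, and $c\ge o$ because the safe action is feasible. Optimality and (7) now give
$$0\le\hat\Psi(f,\hat c)\le\sigma\Psi(f,c)\le0.$$
Hence both agents are indifferent between $x$ and $\hat x$, as required.

If $a=b$ and $\hat a=\hat b$, the weights do not depend on the thresholds. Then (7) holds for every spread and all $c,\hat c$, and the same argument applies to any monotone problem. ∎

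**Proof of Theorem 6.1.** A Choquet integral is invariant and satisfies (3) with $a=b$. So Proposition 6.3 gives (1) and (2). It also gives (3), since for DARA $u$ a rise in wealth replaces $u$ by a less risk averse utility.

Conversely, each of (1)–(3) implies (M) by Lemma 9.1. Let $y,y'\in D$ with $y'=y+te_1$ and $t>0$. Then $q_1<1=q_2=\dots=q_{n-1}$, so $y\preceq y'$. By Lemma 9.2 with $j=i+1$, the ratio $\pi'_i/\pi_i$ is nondecreasing in $i$. This implies first-order stochastic dominance, so Lemma 9.4 gives (4). ∎

**Proof of Theorem 6.2.** An RDDA aggregator is invariant by (3), so Proposition 6.3 shows that (5) implies (1)–(4). By Lemma 9.1, it remains to derive (5) from (R).

Fix an ordered partition. For $1\le m\le n-1$ let
$$\Omega_m=\{y\in K^\circ:\ y_m<I(y)<y_{m+1}\},$$
and write $y_{>m}=(y_{m+1},\dots,y_n)$. The sets $\Omega_m$ are open and their union is dense in $K$.

We first parametrize them. Given $\ell_1<\dots<\ell_m<0$ and $c<y_{m+1}<\dots<y_n$, there is a unique $\tau>0$ with
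$$I(c+\tau\ell_1,\dots,c+\tau\ell_m,\,y_{>m})=c. \tag{8}$$
Indeed, the left side is continuous and strictly decreasing in $\tau$, and it exceeds $c$ at $\tau=0$. It tends to $-\infty$ by homogeneity, since $I(\ell,0)<0$. The solution depends continuously on $(\ell,c,y_{>m})$. It also exists for $c=y_{m+1}$ when $m+1<n$.

Thus $\Omega_m$ is a continuous image of a convex set, and so is each section of $\Omega_m$ with $y_{>m}$ fixed. All these sets are nonempty and connected.

*Step 1: For $i<m$, $\partial_iI$ is constant on $\Omega_m$.* Let $m\ge2$ and $\bar y\in\Omega_m$. Choose $v$ with $v_m=\dots=v_n=0$ such that the numbers
$$\frac{v_{k+1}-v_k}{\bar y_{k+1}-\bar y_k},\qquad k=1,\dots,m-1,$$
are negative and strictly increasing. Such vectors form a nonempty open subset of the span of $e_1,\dots,e_{m-1}$.

Take a ball $N\subset\Omega_m$ around $\bar y$ on which these inequalities persist and $|y_i-I(y)|\ge2\delta$ for all $i$, for some $\delta>0$. Let $y,y'\in D\cap N$ with $y'=y+tv$ and $t>0$. Then $y\preceq y'$ and $q_m=\dots=q_{n-1}=1$.

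Put $R_i=\pi'_i/\pi_i$. Apply Lemma 9.2 to the pairs $(i,i+1)$ with $i<m$ and to the pairs $(m,j)$ with $j>m$. This gives
$$R_1\le\dots\le R_m\le R_j\qquad(j>m).$$
So $\pi'_i-R_m\pi_i$ is either zero or has the sign of $y_i-I(y)$. By Euler's identity,
$$(\pi'-\pi)\cdot y=\sum_i(\pi'_i-R_m\pi_i)(y_i-I(y))\ge2\delta\|\pi'-R_m\pi\|_1\ge\delta\|\pi'-\pi\|_1.$$
The last inequality uses $|1-R_m|\le\|\pi'-R_m\pi\|_1$.

By Lemma 9.3, $\partial_vI$ is constant near $\bar y$. Use $m-1$ linearly independent choices of $v$, and then the connectedness of $\Omega_m$.

*Step 2: For $i\le m$, $\partial_iI$ is constant on $\Omega_m$.* Let $m\ge1$ and $\bar y\in\Omega_m$. Choose $s\in\mathbb R$ and a box $N$ around $\bar y$, with closure in $K^\circ$, such that $y_m<s<I(y)<y_{m+1}$ on that closure.

By nonatomicity there are events $F_k\subset E_m$ with $0<P(F_k)<P(E_m)$ and $P(F_k)\to0$. Let $I_k(y)$ be the value of the act that equals $s$ on $F_k$ and agrees with $y$ elsewhere. The functions $I_k$ are 1-Lipschitz and converge pointwise to $I$. So they converge uniformly on $N$.

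For large $k$, all these modified acts therefore lie in the region $\Omega_{m+1}$ of the refined partition
$$(E_1,\dots,E_{m-1},\,E_m\setminus F_k,\,F_k,\,E_{m+1},\dots,E_n).$$
By Step 1, the first $m$ partial derivatives of $I_k$ are constant on $N$. They lie in $[0,1]$, so this property passes to the limit $I$. Connectedness completes the step.

*Step 3: $I(y)=\pi^m\cdot y$ on $\Omega_m$, for a vector $\pi^m$ with positive coordinates.* We use downward induction on $m$. For $m=n-1$, the claim follows from Step 2, because the partial derivatives sum to one and Euler's identity holds.

Let $m\le n-2$. By Step 2 and the connectedness of sections, there are constants $\alpha_i$ and a function $G$ with
$$I(y)=\sum_{i\le m}\alpha_iy_i+G(y_{>m})\quad\text{on }\Omega_m.$$
Fix $\ell$. For each strictly increasing $y_{>m}$, solve (8) with $c=y_{m+1}$, and call the resulting point $y^*$. It belongs to
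$$\Gamma=\{y\in K^\circ:I(y)=y_{m+1}\}.$$
Slightly lowering the first coordinate of a point of $\Gamma$ moves it into $\Omega_m$. Slightly raising that coordinate moves it into $\Omega_{m+1}$. So the formulas for both regions hold on $\Gamma$.

The equation $\pi^{m+1}\cdot y^*=y_{m+1}$ reads
$$\tau\sum_{i\le m}\pi_i^{m+1}\ell_i+\sum_{j>m}\pi_j^{m+1}(y_j-y_{m+1})=0.$$
Hence $\tau$ is linear in $y_{>m}$. Therefore so is
$$G(y_{>m})=y_{m+1}-\sum_{i\le m}\alpha_i(y_{m+1}+\tau\ell_i).$$
Positivity of $\pi^m$ follows from strict monotonicity.

*Step 4: Equation (3) holds on $K$.* Let $m\le n-2$. The nonzero linear forms $\pi^m\cdot y-y_{m+1}$ and $\pi^{m+1}\cdot y-y_{m+1}$ both vanish on $\Gamma$. By continuity and strict monotonicity in $y_1$, the set $\Gamma$ contains a graph over an open set of values of $(y_2,\dots,y_n)$. So the two forms are proportional.

Thus $\pi^m$ and $\pi^{m+1}$ are proportional outside coordinate $m+1$. It follows that there are positive numbers $a_1,\dots,a_{n-1}$ and $b_2,\dots,b_n$, unique up to a common factor, with
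$$\pi^m\propto(a_1,\dots,a_m,b_{m+1},\dots,b_n)\qquad\text{for every }m.$$
This gives the equality in (3) on each $\Omega_m$, and so on $K$ by continuity.

To obtain the inequality in (3), take $y^*\in\Gamma$ and small $\varepsilon>0$. Then $y=y^*-\varepsilon e_1\in\Omega_m$ and $y'=y^*+\varepsilon e_1\in\Omega_{m+1}$ satisfy $y\preceq y'$. Lemma 9.2 for the pair $(m,m+1)$ gives $a_{m+1}a_m\ge a_mb_{m+1}$. So $a_{m+1}\ge b_{m+1}$.

*Step 5: The weights come from one pair $(\gamma,\lambda)$.* Call an event $A$ *proper* if $0<P(A)<1$. Ordered partitions correspond to strictly increasing chains $A_1\subset\dots\subset A_{n-1}$ of proper events. Step 4 attaches to each chain the numbers
$$\lambda_m=a_1+\dots+a_m,\qquad\gamma_m=b_{m+1}+\dots+b_n,$$
which are unique up to a common factor.

Merging adjacent cells adds their weights. So by uniqueness, a subchain inherits its numbers from the chain, up to a factor. Hence $\gamma_m/\lambda_m$ depends only on $A_m$, and $\theta(A_k,A_m)=\log(\lambda_m/\lambda_k)$ depends only on the pair $A_k\subset A_m$. Moreover,
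$$\theta(A,B)+\theta(B,C)=\theta(A,C)\qquad\text{whenever }A\subset B\subset C.$$

Fix a proper event $A_*$. Consider a finite subalgebra that contains $A_*$ and has $d\ge4$ atoms. Its chains of proper events are the simplices of the barycentric subdivision of the boundary of a $(d-1)$-simplex. This complex is a sphere of dimension $d-2\ge2$, so it is simply connected. The 1-cocycle $\theta$ is therefore a coboundary. That is, there is a unique positive function $\lambda$ on the proper events of the subalgebra with
$$\lambda(A_*)=1,\qquad\theta(A,B)=\log\lambda(B)-\log\lambda(A).$$
Any two such subalgebras lie in a third. So these functions are restrictions of a single function $\lambda$ on all proper events.

Define $\gamma(A_m^c)=\lambda(A_m)\,\gamma_m/\lambda_m$, and set both functions to zero on null events. On every chain, $\lambda$ and $\gamma$ agree with $\lambda_m$ and $\gamma_m$ up to a common factor. So Step 4 gives (1), (2) and strict monotonicity.

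Under risk, the ratios above depend only on the probabilities of the events involved. Then $\theta$ is an additive function of intervals in $(0,1)$, so $\lambda$ and $\gamma$ are functions of $P(A)$. ∎

**Proof of Theorem 6.4.** Let $\phi_\delta=u(u^{-1}(\cdot)+\delta)$ for $\delta>0$. Consider the two-action problem with payoffs $u^{-1}(f)$ and $u^{-1}(g)$, at wealth levels $0$ and $\delta$. It shows that (4) holds for $\phi_\delta$ and every $(i,j)$-spread for which it is defined.

*Case (1).* Suppose that $I$ is not linear on some $K$. Then there is $\bar y\in K^\circ$ near which $I$ has gradient $\pi$ on one side of a hyperplane $H$ through $\bar y$, and gradient $\pi'\ne\pi$ on the other side. Both gradients have positive coordinates. By continuity, $H=\{y:d\cdot y=0\}$ with $d=\pi'-\pi$.

The entries of $d$ sum to zero, and $d\cdot\bar y=0$ with $\bar y\in K^\circ$. So at least three entries are nonzero, and the quadratic form $\sum_id_iy_i^2$ has rank at least three. A quadratic form that vanishes on a relatively open subset of a hyperplane is a product of two linear forms, and so has rank at most two. After moving $\bar y$ slightly within $H$, we may therefore assume $\sum_id_i\bar y_i^2\ne0$.

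Let $h=u'\circ u^{-1}$. Since $h'=(u''/u')\circ u^{-1}$ is not constant, $h''(c)\ne0$ for some $c$. Put $y=c+\varepsilon\bar y$. By invariance, $I$ has the same two gradients near $y$. For small $\varepsilon>0$,
$$d\cdot h(y)=\tfrac12\varepsilon^2h''(c)\sum_id_i\bar y_i^2+o(\varepsilon^2)\ne0.$$
Let $z=u^{-1}(y)$. The curve $\delta\mapsto u(z+\delta)$ has velocity $h(y)$ at $\delta=0$, so it crosses $H$ transversally. Label the gradients so that $\pi$ applies for small negative $\delta$ and $\pi'$ for small positive $\delta$.

The argument for (5), applied to $\phi_{2\delta}$, gives
$$\frac{\pi'_j\,u'(z_j+\delta)}{\pi'_i\,u'(z_i+\delta)}\ \ge\ \frac{\pi_j\,u'(z_j-\delta)}{\pi_i\,u'(z_i-\delta)}\qquad(i<j).$$
Letting $\delta\downarrow0$ shows that $\pi'$ dominates $\pi$ in likelihood ratio. But $\pi'\cdot y=\pi\cdot y$ and $y\in K^\circ$. This forces $\pi'=\pi$, a contradiction.

*Case (2).* Let $g$ be an $(i,j)$-spread of $f$ with $i\ge2$, and let $f_1<t<\min\{f_2,g_2\}$. We claim that (4) holds for $\phi(y)=\max\{y,t\}$. By invariance, we may compose $\phi_\delta$ on either side with increasing affine maps.

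For logarithmic utility, this gives (4) for $y\mapsto\varepsilon\log(e^{y/\varepsilon}+e^{t/\varepsilon})$. Letting $\varepsilon\downarrow0$ proves the claim.

For power utility, it gives (4) for
$$y\mapsto c+\big((y-c)^\rho+\eta^\rho\big)^{1/\rho}$$
whenever $\eta>0$ and $c$ is below the lowest coordinate. By continuity, $c$ may equal the lowest coordinate. Apply $k$ such maps in succession, with $\eta=(t-f_1)/k$ and $c$ equal to the current lowest coordinate. That coordinate moves to $t$. Each other coordinate moves by $O(\eta^\rho)$ per step, and so by $O(k^{1-\rho})$ in total. Letting $k\to\infty$ proves the claim.

Now let $y,y'\in D$, with $y'-y$ a positive multiple of $e_1$. The claim and the argument for (5) give $\pi'_j\pi_i\ge\pi'_i\pi_j$ for $2\le i<j$. Concavity gives $\pi_k\ge I(y+e_k)-I(y)>0$ for all $k$, and likewise for $\pi'$. It also gives $\pi'_1\le\pi_1$.

So $\pi'$ puts weakly more mass on $\{2,\dots,n\}$ than $\pi$ does, and it dominates $\pi$ in likelihood ratio on that set. Hence it first-order stochastically dominates $\pi$, and Lemma 9.4 applies. ∎

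**Proof of Corollary 7.2.** (1) By Theorem 6.2, an aggregator with the property is RDDA, and so is linear on each $\Omega_m$. Differentiability on the interfaces $\Gamma$ forces all the gradients $\pi^m$ to coincide. The converse follows from Theorem 6.1.

(2) Both families have the following property. A lottery is weakly preferred to the sure outcome $0$ if and only if its mixture with $0$ is, for any weight $\tau\in(0,1]$ on the lottery. For betweenness this is immediate. For cautious EU it holds because $I(f)\ge0$ if and only if $\mathbb E\,v(f)\ge v(0)$ for all $v\in\mathcal V$.

Suppose that $I$ has the Pratt property on portfolio problems. By Theorem 6.2, it is RDDA with $\gamma=\omega^+\circ P$ and $\lambda=\omega^-\circ P$. Consider the lottery that pays $x>0$ with probability $p>0$, pays $-1$ with probability $p'>0$, and pays $0$ otherwise. It is weakly preferred to $0$ if and only if $x\,\omega^+(p)\ge\omega^-(p')$. Therefore
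$$\frac{\omega^+(\tau p)}{\omega^+(p)}=\frac{\omega^-(\tau p')}{\omega^-(p')}\qquad\text{whenever }p+p'\le1.$$
The common value depends only on $\tau$, and it is multiplicative and strictly increasing in $\tau$. So $\omega^\pm(p)=k_\pm p^\theta$ for some $k_\pm,\theta>0$.

Condition (2) now reads $k_-p^{\theta-1}\ge k_+(1-p)^{\theta-1}$ for all $p\in(0,1)$. Letting $p\to0$ and $p\to1$ shows that $\theta=1$, and then $k_-\ge k_+$. This is Gul's model with $1+\beta=k_-/k_+$.

Conversely, Gul's model is RDDA. It is linear on every $K$ only if $\beta=0$, so the last statement follows from Theorem 6.1. ∎

## References

Ang, A., G. Bekaert and J. Liu (2005). Why stocks may disappoint. *Journal of Financial Economics* 76, 471–508.

Arrow, K. J. (1965). *Aspects of the Theory of Risk-Bearing.* Helsinki: Yrjö Jahnsson Foundation.

Athey, S. (2002). Monotone comparative statics under uncertainty. *Quarterly Journal of Economics* 117, 187–223.

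Bellini, F., T. Mao, R. Wang and Q. Wu (2024). Disappointment concordance and duet expectiles. arXiv:2404.17751.

Cerreia-Vioglio, S., D. Dillenberger and P. Ortoleva (2015). Cautious expected utility and the certainty effect. *Econometrica* 83, 693–728.

Cherbonnier, F. and C. Gollier (2015). Decreasing aversion under ambiguity. *Journal of Economic Theory* 157, 606–623.

Chew, S. H., E. Karni and Z. Safra (1987). Risk aversion in the theory of expected utility with rank dependent probabilities. *Journal of Economic Theory* 42, 370–381.

Dekel, E. (1986). An axiomatic characterization of preferences under uncertainty: weakening the independence axiom. *Journal of Economic Theory* 40, 304–318.

Diamond, P. and J. Stiglitz (1974). Increases in risk and in risk aversion. *Journal of Economic Theory* 8, 337–360.

Ghirardato, P., F. Maccheroni and M. Marinacci (2004). Differentiating ambiguity and ambiguity attitude. *Journal of Economic Theory* 118, 133–173.

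Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. *Journal of Mathematical Economics* 18, 141–153.

Gul, F. (1991). A theory of disappointment aversion. *Econometrica* 59, 667–686.

Gul, F. and W. Pesendorfer. Rank dependent disappointment aversion. Unpublished, Princeton University.

Landsberger, M. and I. Meilijson (1990). Demand for risky financial assets: a portfolio analysis. *Journal of Economic Theory* 50, 204–213.

Machina, M. (1982). "Expected utility" analysis without the independence axiom. *Econometrica* 50, 277–323.

Machina, M. (1989). Comparative statics and non-expected utility preferences. *Journal of Economic Theory* 47, 393–405.

Mao, T. and J. Cai (2018). Risk measures based on behavioural economics theory. *Finance and Stochastics* 22, 367–393.

Milgrom, P. and C. Shannon (1994). Monotone comparative statics. *Econometrica* 62, 157–180.

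Ormiston, M. and E. Schlee (1999). Comparative statics tests between decision models under risk. *Journal of Mathematical Economics* 32, 145–166.

Pratt, J. (1964). Risk aversion in the small and in the large. *Econometrica* 32, 122–136.

Quiggin, J. (1982). A theory of anticipated utility. *Journal of Economic Behavior and Organization* 3, 323–343.

Quiggin, J. (1991). Comparative statics for rank-dependent expected utility theory. *Journal of Risk and Uncertainty* 4, 339–350.

Raymond, C. and Y. Song (2026). Risk and monotone comparative statics without independence. arXiv preprint, January 2026.

Schlee, E. (1994). The preservation of multivariate comparative statics in nonexpected utility theory. *Journal of Risk and Uncertainty* 9, 257–272.

Schmeidler, D. (1989). Subjective probability and expected utility without additivity. *Econometrica* 57, 571–587.

Whitmeyer, M. (2026). Inverse comparative statics. arXiv:2612.26926.
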